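\documentclass[11pt,reqno]{amsproc}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\rmd}{{\rm d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{A short proof of the rigidity of steady laminar flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drivas and Nualart proved that a steady Euler flow whose streamlines are all non-contractible loops is parallel in the periodic channel and circular in the annulus. We give a short proof that works with level sets of the pressure and uses no elliptic theory or symmetrization. The channel takes one application of Stokes' theorem. The annulus also takes the virial identity and Parseval's formula. We then show that the circular streamlines are concentric if the stagnation set has zero area, and give a smooth laminar flow for which they are not.
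\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be the periodic channel $\T\times[0,1]$ or the annulus $\{r\le|\x|\le R\}$, where $\x=(x,y)$ and $0<r<R$. We call the two components of $\partial M$ the walls. A steady ideal flow in $M$ is a solution of
\begin{equation}\label{eq:euler}
\begin{aligned}
u\cdot\nabla u&=-\nabla p &&\text{in } M,\\
\nabla\cdot u&=0 &&\text{in } M,\\
u\cdot\hat n&=0 &&\text{on } \partial M.
\end{aligned}
\end{equation}
We write $u=\nabla^\perp\psi=(-\partial_y\psi,\partial_x\psi)$, with $\psi$ constant on each wall. As in \cite{DN}, a \emph{streamline} is a connected component of a level set of $\psi$, and $u$ is \emph{laminar} if each streamline is a non-contractible simple closed curve. The velocity may vanish on part or all of a streamline. Our aim is an elementary proof of the following result of Drivas and Nualart \cite[Theorem 1.1]{DN}.

\begin{theorem}\label{thm:main}
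Let $u\in C^2(M)$ be a laminar solution of \eqref{eq:euler}.
\begin{itemize}
\item[(i)] In the channel, $u$ is a shear flow: $u=(v(y),0)$.
\item[(ii)] In the annulus, $u$ is a circular flow: every streamline is a circle on which $|u|$ is constant, and every component of $\{u\neq0\}$ is a ring between two concentric circles, in which $\psi$ depends only on the distance to their center.
\end{itemize}
\end{theorem}

Part (ii) spells out the meaning of ``circular'' that is established in \cite[Propositions 4.1--4.3]{DN}, where the layers between stagnant streamlines are treated one at a time. One may ask whether different layers have the same center. The next result shows that they usually do, but that this cannot be added to the theorem.

\begin{proposition}\label{prop:centers}
Let $M$ be the annulus. If $u\in C^2(M)$ is a laminar solution of \eqref{eq:euler} and $\{u=0\}$ has zero area, then $\psi=\psi(|\x|)$. However, there is a laminar solution $u\in C^\infty(M)$ whose streamlines are not concentric.
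\end{proposition}

For flows without stagnation points, Theorem \ref{thm:main} is due to Hamel and Nadirashvili \cite{HN17,HN23}; see \cite{Ruiz,WZ} for stagnation on the boundary. The proof in \cite{DN} cuts $M$ along the stagnant streamlines, derives an equation $\Delta\psi=f(\psi)$ in each layer, and studies it with the sliding method and Brock's continuous Steiner symmetrization \cite{Brock}. For the channel, Gui, Xie and Xu \cite[Theorem 1.1(B)]{GXX26} found another proof, which assumes only that no periodic orbit of $u$ is contractible. They group the regular streamlines into countably many curved strips, carry out an energy estimate for the angle of the velocity in each strip, and add the results. For the annulus we know of no proof other than that of \cite{DN}.

Here is the idea of our argument. The difficulty of the theorem lies in the stagnation points, and these are critical points of the pressure. Almost every \emph{isobar} $\{p=t\}$ therefore misses them. Along an isobar the velocity turns monotonically, at the rate $|\nabla p|/|u|^2$, and we compute the total turning by Stokes' theorem on the set
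\[
\{p\le t\le p+\tfrac12|u|^2\},
\]
which also misses the stagnation points. In the channel the total turning is zero, so the isobar is empty. In the annulus it is at most $2\pi$. If the isobar is a loop of length $L$ around an area $A$, the Cauchy--Schwarz and isoperimetric inequalities then give
\begin{equation}\label{eq:idea}
\oint_{\{p=t\}}\frac{|u|^2}{|\nabla p|}\,\rmd\ell\ \ge\ \frac{L^2}{2\pi}\ \ge\ 2A\ \ge\ \oint_{\{p=t\}}\frac{\x\cdot\nabla p}{|\nabla p|}\,\rmd\ell .
\end{equation}
The virial identity $\int_M|u|^2=\int_M\x\cdot\nabla p$ forces equality, so the isobar is a circle. Isobars that end on the walls are included by writing them in a frame that turns with $u$.

Several ingredients come from earlier work. The angle of the velocity was used to prove rigidity in \cite{HN19,GXX24,GXX26}. Gui, Li, Xie and Xu \cite{GLXX} use identity \eqref{eq:conj} below, and the increment of the angle along isobars, to bound the total curvature of a flow from below. Combining the isoperimetric inequality with an identity of Pohozaev type is an idea of Lions \cite{Lions}; see also \cite{KP}, and \cite{GPSY} for a related method for the Euler equations. Those arguments use level sets of $\psi$ or of the vorticity, and need the vorticity to have a sign. The Fourier computation in Lemma \ref{lem:iso} is modeled on Hurwitz's proof of the isoperimetric inequality \cite{Hurwitz}. To our knowledge, the new points are the computation of the total turning and the use of \eqref{eq:idea} on isobars, where no sign condition is needed.

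The paper is organized as follows. Section \ref{sec:isobars} computes the total turning. Sections \ref{sec:channel} and \ref{sec:annulus} prove the two parts of Theorem \ref{thm:main}. Section \ref{sec:centers}, which is not needed for the theorem, proves Proposition \ref{prop:centers}.

\section{Key properties of isobars}\label{sec:isobars}

Besides the formulas of Stokes and Parseval, we use three classical facts.
\begin{itemize}
\item \emph{Sard's theorem} \cite{Sard}. The critical values of a real $C^2$ function on a curve or a surface form a null set.
\item \emph{The Umlaufsatz} \cite{Hopf}. The tangent of a regular simple closed $C^2$ plane curve, traversed counterclockwise, turns through a total angle $2\pi$.
\item \emph{The coarea formula} \cite[\S3.4]{EG}. For $p\in C^2(M)$ and $g\in C(M)$,
\[
\int_{\{\nabla p\neq0\}}g\,\rmd\x=\int_\R\rmd t\int_{\{p=t\}}\frac{g}{|\nabla p|}\,\rmd\ell .
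\]
\end{itemize}

Let $u$ be as in Theorem \ref{thm:main}. By \eqref{eq:euler}, the pressure and the Bernoulli function $B:=p+\frac12|u|^2$ are of class $C^2$, and $\nabla B=\Delta\psi\,\nabla\psi$. Thus $B$ is constant along orbits of $u$ and on each wall.\footnote{In the channel, $p$ need not be assumed periodic. It is periodic on a wall because $B$ is constant there, and then everywhere because $\nabla p$ is periodic.} A nonconstant periodic orbit is a simple closed curve contained in a streamline, so it is that streamline. Hence
\begin{equation}\label{eq:noisland}
\text{no nonconstant periodic orbit of $u$ is contractible.}
\end{equation}

\subsection{The velocity turns monotonically along isobars}
Identify $\R^2$ with $\mathbb C$ and write $u=|u|e^{i\theta}$ where $u\neq0$. The angle $\theta$ is defined modulo $2\pi$, and $\rmd\theta$ is a closed $C^1$ one-form on $\{u\ne0\}$. Since $\partial_xu_1=-\partial_yu_2$, we have
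\begin{equation}\label{eq:conj}
|u|^2\nabla\theta=u_1\nabla u_2-u_2\nabla u_1=(u\cdot\nabla u_2,\,-u\cdot\nabla u_1)=\nabla^\perp p .
\end{equation}

Call $t\in\R$ \emph{good} if it is a regular value of $p$, of $B$, and of their restrictions to $\partial M$. By Sard's theorem, almost every $t$ is good. For good $t$, the isobar $\Sigma_t:=\{p=t\}$ is a finite, possibly empty, disjoint union of interior loops and of arcs that end transversally on the walls. It contains no stagnation point, because $u=0$ implies $\nabla p=0$. We orient it by $\nabla^\perp p$, that is, as part of the boundary of $\{p\le t\}$. Then \eqref{eq:conj} gives
\begin{equation}\label{eq:rate}
\frac{\rmd\theta}{\rmd\ell}=\frac{|\nabla p|}{|u|^2}>0\qquad\text{along }\Sigma_t .
\end{equation}

\subsection{The total turning}
Let $\varphi$ be the polar angle in the annulus, and let $\varphi\equiv0$ in the channel.

\begin{lemma}\label{lem:turning}
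If $t$ is good, then $u$ does not vanish on $N_t:=\{p\le t\le B\}$, and
\[
\int_{\Sigma_t}\rmd\theta=\int_{\Sigma_t}\rmd\varphi .
\]
\end{lemma}

\begin{proof}
At a stagnation point in $N_t$ we would have $p=B=t$, but $\Sigma_t$ contains no stagnation point. So $\rmd\theta-\rmd\varphi$ is a closed form on all of $N_t$.

Since $p\le B$, both $\Sigma_t$ and $\{B=t\}$ lie in $N_t$, and they are disjoint because $u\ne0$ there. The set $\{B=t\}$ also avoids the walls, since $B$ is constant on each wall and $t$ is good. Thus $N_t$ is a compact region with piecewise $C^2$ boundary, which consists of $\Sigma_t$, finitely many pieces of the walls, and the finitely many loops that form $\{B=t\}$. By Stokes' theorem, it suffices to show that the last two parts contribute nothing to $\int_{\partial N_t}(\rmd\theta-\rmd\varphi)$.

Along a piece of wall, $u$ is tangent and nonzero, so $\theta-\varphi$ is constant.

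Along a loop $\Gamma\subset\{B=t\}$, $u$ is again tangent and nonzero. So $\Gamma$ is a periodic orbit, and it is non-contractible by \eqref{eq:noisland}. In the annulus, with $\Gamma$ traversed counterclockwise, the Umlaufsatz gives $\oint_\Gamma\rmd\theta=2\pi=\oint_\Gamma\rmd\varphi$. In other words, the angle between $\Gamma$ and the azimuthal direction has zero increment. The exponential maps the channel conformally onto an annulus and takes the horizontal direction to the azimuthal one, so in the channel $\oint_\Gamma\rmd\theta=0$.
\end{proof}

\section{The periodic channel: proof of Theorem \ref{thm:main}(i)}\label{sec:channel}

For good $t$, Lemma \ref{lem:turning} gives $\int_{\Sigma_t}\rmd\theta=0$, so $\Sigma_t$ is empty by \eqref{eq:rate}. The interval $p(M)$ therefore has measure zero, and $p$ is constant. By \eqref{eq:euler}, each fluid particle keeps its velocity for all time. As it stays between the walls, $u_2=0$. Incompressibility then gives $\partial_xu_1=0$. \qed

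\section{The annulus: proof of Theorem \ref{thm:main}(ii)}\label{sec:annulus}

\subsection{An isoperimetric inequality for isobars}
For good $t$, let $\beta_{\rm in},\beta_{\rm out}\in[0,2\pi]$ be the angular measures of $\{p\le t\}$ on the inner and outer walls. Lemma \ref{lem:turning} and Stokes' theorem for $\rmd\varphi$ on $\{p\le t\}$ give
\begin{equation}\label{eq:2pi}
\int_{\Sigma_t}\rmd\theta=\beta_{\rm in}-\beta_{\rm out}\le2\pi .
\end{equation}
The inequality is strict if $\Sigma_t$ meets a wall, since $p-t$ then changes sign on that wall.

\begin{lemma}\label{lem:iso}
If $t$ is good, then
\[
J(t):=\int_{\Sigma_t}\frac{|u|^2-\x\cdot\nabla p}{|\nabla p|}\,\rmd\ell\ \ge\ 0 .
\]
If $J(t)=0$, each component of $\Sigma_t$ is a non-contractible circle on which $\psi$ and $|u|$ are constant.
\end{lemma}

\begin{proof}
Write $z=x+iy$, and let $w:=ze^{-i\theta}=z\bar u/|u|$ be the position in a frame that turns with $u$. This function is $C^1$ on $N_t$. On a wall it can only take the two values $\pm i|z|$, so it is constant on each piece of wall in $\partial N_t$.

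Let $C$ be a component of $\partial N_t$ that meets $\Sigma_t$. It is either a loop of $\Sigma_t$, or a closed chain in which arcs of $\Sigma_t$ alternate with pieces of wall. Go once around $C$, skip the pieces of wall, and use the accumulated angle $s=\int\rmd\theta\in[0,T]$ as a parameter on $C\cap\Sigma_t$. This is allowed by \eqref{eq:rate}, and $0<T\le2\pi$ by \eqref{eq:2pi}. Since $w$ is constant on the skipped pieces, it becomes a continuous, piecewise $C^1$, $T$-periodic function of $s$. Expand it as
\[
w(s)=\sum_{k\in\mathbb Z}w_ke^{i\lambda_ks},\qquad\lambda_k=\frac{2\pi k}{T}.
\]
Along $C\cap\Sigma_t$ we have $z'=e^{i\theta}(w'+iw)$, and $|z'|=|u|^2/|\nabla p|$ by \eqref{eq:rate}. Hence
\begin{align*}
\frac{|u|^2}{|\nabla p|}\,\rmd\ell&=|z'|^2\,\rmd s=|w'+iw|^2\,\rmd s,\\
\frac{\x\cdot\nabla p}{|\nabla p|}\,\rmd\ell&=x\,\rmd y-y\,\rmd x=\operatorname{Im}\big(\bar w\,(w'+iw)\big)\,\rmd s .
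\end{align*}
By Parseval's formula, the contribution of $C\cap\Sigma_t$ to $J(t)$ is
\begin{equation}\label{eq:parseval}
T\sum_{k}\big((\lambda_k+1)^2-(\lambda_k+1)\big)|w_k|^2=T\sum_k\lambda_k(\lambda_k+1)|w_k|^2 .
\end{equation}
As $T\le2\pi$, no $\lambda_k$ lies in $(-1,0)$, and every term is nonnegative. Summing over $C$ gives $J(t)\ge0$.

Suppose that $J(t)=0$, so that \eqref{eq:parseval} vanishes for each $C$. If $C$ met a wall, we would have $T<2\pi$, and $w$ would be constant. Then $|z|=|w|$ would be constant and $C$ would lie in that wall, contrary to transversality. So $C$ is a loop of $\Sigma_t$. Its total turning $T$ is a multiple of $2\pi$, hence equal to $2\pi$, and only $w_0$ and $w_{-1}$ can be nonzero. This means that
\[
z=c+w_0e^{i\theta}\quad\text{on }C
\]
for some $c\in\mathbb C$. Thus $C$ is a circle, and $u$ makes a constant angle with its normal. The flux of $u=\nabla^\perp\psi$ through $C$ is zero, so $u$ is tangent to $C$. Therefore $C$ is a periodic orbit. It is non-contractible by \eqref{eq:noisland}, and both $\psi$ and $|u|^2=2(B-t)$ are constant on it.
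\end{proof}

\subsection{From isobars to streamlines}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We first find the circles and then compare their centers.

\smallskip\noindent\textbf{Step 1.}
The field $(\x\cdot u)\,u$ is tangent to $\partial M$, and its divergence is $|u|^2-\x\cdot\nabla p$. The divergence theorem and the coarea formula give
\[
0=\int_M\big(|u|^2-\x\cdot\nabla p\big)\,\rmd\x=\int_{\{\nabla p=0\}}|u|^2\,\rmd\x+\int_\R J(t)\,\rmd t .
\]
By Lemma \ref{lem:iso}, the first term on the right vanishes and $J(t)=0$ for almost every $t$. So $p$ is nonconstant on any disk contained in $\{u\ne0\}$, and such a disk meets an isobar $\Sigma_t$ with $t$ good and $J(t)=0$. The circles given by Lemma \ref{lem:iso} are therefore dense in $\operatorname{supp}u$. The non-contractible circles in $M$ form a compact family, so we may pass to the limit:
\begin{equation}\label{eq:circles}
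\begin{gathered}
\text{each point of $\operatorname{supp}u$ lies on a non-contractible circle}\\
\text{on which $\psi$ and $|u|$ are constant.}
\end{gathered}
\end{equation}
No streamline contains a disk, so $\operatorname{supp}u=M$. A circle contained in a simple closed curve is the whole curve. Hence the circles in \eqref{eq:circles} are exactly the streamlines.

\smallskip\noindent\textbf{Step 2.}
The radius of the streamline through $\x$ is continuous in $\x$, because a limit of streamlines is a circle on which $\psi$ is constant, and so is a streamline. The walls are streamlines, so every radius $\rho\in[r,R]$ occurs. Distinct streamlines are disjoint and surround the origin, so they are nested. It follows that there is exactly one streamline of each radius $\rho$, and that its center $c(\rho)$ satisfies
\[
|c(\rho)-c(\tilde\rho)|\le|\rho-\tilde\rho|,\qquad c(r)=c(R)=0 .
\]
By \eqref{eq:circles}, there is a continuous real function $v$ such that $\nabla\psi(c(\rho)+\rho e)=v(\rho)e$ for all unit vectors $e$. Wherever the Lipschitz function $c$ is differentiable,
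\[
\frac{\rmd}{\rmd\rho}\,\psi\big(c(\rho)+\rho e\big)=v(\rho)\big(1+c'(\rho)\cdot e\big).
\]
The left side does not depend on $e$, so
\begin{equation}\label{eq:vc}
v(\rho)\,c'(\rho)=0\qquad\text{for almost every }\rho .
\end{equation}
Thus $c$ is constant on each interval where $v\neq0$. The maximal such intervals correspond to the components of $\{u\ne0\}$, and the theorem follows.
\end{proof}

\section{Centers of the streamlines: proof of Proposition \ref{prop:centers}}\label{sec:centers}

\begin{proof}[Proof of Proposition \ref{prop:centers}]
The streamlines of radius at most $\rho$ fill an area $\pi(\rho^2-r^2)$, so $\{u=0\}$ has area $\int_{\{v=0\}}2\pi\rho\,\rmd\rho$. If this is zero, then \eqref{eq:vc} gives $c'=0$ almost everywhere. Hence $c\equiv0$ and $\psi=\psi(|\x|)$.

Off-center rings separated by fluid at rest form a familiar steady flow, see \cite[Remark 1.8]{GXX26}, but it is not laminar. To obtain a laminar one, we let the center move only on a Cantor set of radii. Let $K\subset[r,R]$ be a compact nowhere dense set of positive measure that contains $r$ and $R$. Choose $m$ with $|K\cap[r,m]|=|K\cap[m,R]|$, and set
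\[
c(\rho):=\Big(\frac12\int_r^\rho\mathbf 1_K(s)\operatorname{sgn}(m-s)\,\rmd s,\ 0\Big).
\]
Then $c$ is $\frac12$-Lipschitz, $c(r)=c(R)=0$ and $c(m)\neq0$. For each $\x$, the function $\rho\mapsto\rho-|\x-c(\rho)|$ is strictly increasing, and it has a zero $\rho(\x)\in[r,R]$ exactly when $\x\in M$. So the circles $C_\rho:=\{|\x-c(\rho)|=\rho\}$ partition $M$.

On each component $I_k$ of $[r,R]\setminus K$, the function $c$ equals a constant $c_k$. Choose $\Psi_k\in C^\infty(\R)$ with $\Psi_k'>0$ on $I_k$ and $\Psi_k'=0$ elsewhere, and put
\[
\psi_k(\x):=\Psi_k(|\x-c_k|)=\Psi_k(\rho(\x)).
\]
After multiplying $\Psi_k$ by a small positive constant, we have $\|\psi_k\|_{C^k(M)}\le2^{-k}$. Then $\psi:=\sum_k\psi_k$ is smooth, and it is constant on each wall. Each $u^{(k)}:=\nabla^\perp\psi_k$ is a steady circular flow with pressure $p_k=\int_0^{|\x-c_k|}\Psi_k'(s)^2s^{-1}\,\rmd s$. It vanishes, together with its derivatives, outside the ring $\{\rho(\x)\in I_k\}$. These rings are disjoint, so $u^{(j)}\cdot\nabla u^{(k)}=0$ for $j\ne k$. Thus $u=\nabla^\perp\psi$ solves \eqref{eq:euler} with pressure $\sum_kp_k$, a series that converges in $C^1(M)$.

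Since $\bigcup_kI_k$ is dense, $\sum_k\Psi_k$ is strictly increasing on $[r,R]$. The level sets of $\psi$ are therefore exactly the circles $C_\rho$, and $u$ is laminar. The streamline $C_m$ is not concentric with the walls.
\end{proof}

\begin{remark}[Regions of fluid at rest]
Up to and including \eqref{eq:circles}, laminarity was used only through \eqref{eq:noisland}, which allows $u$ to vanish on open sets. Under this weaker assumption, Section \ref{sec:channel} recovers \cite[Theorem 1.1(B)]{GXX26}. Statement \eqref{eq:circles} is its counterpart for the annulus: every particle that moves travels around a circle at constant speed.
\end{remark}

\end{document}
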